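\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\newtheorem{question}{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\hh}{\hat{h}_E}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ab}{\mathrm{ab}}

\title[The conjectures of Lang and Lehmer over Galois extensions]{On the conjectures of Lang and Lehmer for elliptic curves over Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G05, 11G50, 11B30, 14G05}

\begin{document}

\begin{abstract}
The conjectures of Lang and Lehmer together suggest that a non-torsion point of degree $D$ on an elliptic curve $E$ over $\Q$ has canonical height $\gg h(E)/D$, with an absolute implied constant. We settle the Galois case of this problem for a density one family of curves, in the stronger form $\gg h(E)/D^{2/3}$. We also show that, up to a factor growing arbitrarily slowly, almost all curves satisfy Lang's inequality over the whole maximal abelian extension of $\Q$.
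\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The canonical height of a non-torsion point on an elliptic curve is usually bounded from below in one of two regimes. Lang's Conjecture \cite[Page 92]{Lang} fixes the number field and predicts that the bound grows linearly with the height of the curve. The elliptic Lehmer Conjecture fixes the curve and predicts that the bound decays no faster than the inverse of the degree of the point. In this article the curve and the field vary simultaneously.

Let $E$ be an elliptic curve over $\Q$. We write $\hh$ for its canonical height and $h(E)$ for the logarithmic Weil height of its $j$-invariant $j(E)$. The two predictions combine into the following statement.

\begin{conj}[Lang--Lehmer]
\label{LL}
There is an absolute constant $c>0$ such that every non-torsion point $P \in E(\overline{\Q})$ on every elliptic curve $E$ over $\Q$ satisfies
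\begin{equation*}
\hh(P) \geq c \, \frac{\max\{1,h(E)\}}{[\Q(P):\Q]}.
\end{equation*}
\end{conj}

Over a fixed number field, Hindry and Silverman \cite{HS88} proved Lang's Conjecture for curves of bounded Szpiro ratio. David \cite{David} and Petsche \cite{Petsche} made the dependence on the degree polynomial. Petsche's bound over a field of degree $D$ is the logarithm of the norm of the minimal discriminant divided by a constant times $D^3\sigma^6(\log 2D\sigma)^2$. Here $\sigma$ is the Szpiro ratio over that field, which increases when the bad primes ramify. For rational points, Le Boudec \cite{LB} obtained Lang's inequality with a large explicit constant for almost all curves of positive rank.

For a fixed curve and a point of degree $D$, lower bounds of the shape $D^{-\theta-o(1)}$ are known with $\theta=3$ by Masser \cite{Masser}, and with $\theta=1$ by Laurent \cite{Laurent} in the case of complex multiplication. For non-integral $j$-invariants, Hindry and Silverman \cite{HS90} reached $\theta=2$ and David \cite{David} reached $\theta=15/8$. Mello \cite{Mello} has recently obtained $\theta=1$ for all curves over $\Q$. When $\Q(P)$ is a Galois extension, Lehmer's inequality itself is due to Galateau and Mah\'e \cite{GM}, following Amoroso and David \cite{AD} for the multiplicative group. The constants in these Lehmer-type bounds depend on the curve.

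Finally, Baker \cite{Baker} and Silverman \cite{Sil04} proved that the heights of the non-torsion points of $E(\Q^{\ab})$ are bounded away from zero, where $\Q^{\ab}$ is the maximal abelian extension of $\Q$. Baker and Petsche \cite{BP} gave an explicit lower bound, which tends to zero as $h(E)$ grows. We refer to \cite{Ratazzi} and \cite{Jenvrin} for related results on curves with integral $j$-invariant.

To state our results, we let $\F$ be the set of elliptic curves $y^2=x^3+Ax+B$, where $A,B\in\Z$ and no prime $p$ satisfies both $p^4\mid A$ and $p^6\mid B$. We put $H(E)=\max\{4|A|^3,27B^2\}$ and $\F(X)=\{E\in\F: H(E)\leq X\}$. We also define
\begin{equation*}
\mu_{\Gal}(E)=\inf_{L,P}\ [L:\Q]^{2/3}\,\hh(P)
\quad\text{and}\quad
\mu_{\ab}(E)=\inf_{L,P}\ [L:L\cap\Q^{\ab}]\,\hh(P),
\end{equation*}
where $L$ runs over all finite Galois extensions of $\Q$ and $P$ runs over all non-torsion points of $E(L)$.

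\begin{theorem}
\label{Main}
There is an absolute constant $c>0$ such that
\begin{equation*}
\lim_{X\to\infty}\frac{\#\{E\in\F(X):\mu_{\Gal}(E)\geq c\log H(E)\}}{\#\F(X)}=1.
\end{equation*}
\end{theorem}

Thus, once a single set of curves of density zero has been removed, we have
\begin{equation*}
\hh(P)\geq c\,\frac{\log H(E)}{[L:\Q]^{2/3}}
\end{equation*}
for all Galois number fields $L$ and all non-torsion $P\in E(L)$. Since $h(E)\ll\log H(E)$, this proves the Galois case of Conjecture~\ref{LL} for almost all curves, with a power saving in the degree. More generally, it covers all points of degree $d$ whose Galois closure has degree at most $d^{3/2}$. We do not prove Conjecture~\ref{LL} for arbitrary algebraic points.

Our second result shows that the abelian part of $L$ costs almost nothing.

\begin{theorem}
\label{Abelian}
There is an absolute constant $\kappa>0$ such that, for $u\geq1$,
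\begin{equation*}
\limsup_{X\to\infty}\frac{\#\{E\in\F(X):\mu_{\ab}(E)\leq u^{-1}\log H(E)\}}{\#\F(X)}\ll e^{-\kappa u}.
\end{equation*}
\end{theorem}

In particular, let $\psi$ be any function tending to infinity. Then for almost all $E\in\F$, every non-torsion point of $E(\Q^{\ab})$ has height at least $\log H(E)/\psi(H(E))$. We shall see below that this is optimal apart from the factor $\psi$, which we have not been able to remove.

Both theorems are deduced from a statement about individual curves. We let $n_p=\max\{0,-v_p(j(E))\}$ and we let $N(E)$ be the product of the primes $p$ with $n_p\geq1$. If $j(E)\notin\Z$, we set
\begin{equation*}
\sigma(E)=\frac{h(E)}{\log N(E)}.
\end{equation*}

\begin{theorem}
\label{Individual}
For every $s\geq1$ there is a constant $c(s)>0$ with the following property. Let $E$ be an elliptic curve over $\Q$ with $j(E)\notin\Z$ and $\sigma(E)\leq s$, and let $\varpi$ be the largest prime such that $1\leq n_\varpi\leq2s$. Then
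\begin{equation*}
\mu_{\Gal}(E)\geq c(s)\,h(E)
\quad\text{and}\quad
\mu_{\ab}(E)\geq c(s)\log\varpi\gg_s\log(2+h(E)).
\end{equation*}
\end{theorem}

For a semistable curve, $N(E)$ is the conductor and the $abc$ Conjecture implies that $\sigma(E)$ is bounded. Hence $abc$ implies the Galois case of Conjecture~\ref{LL} for all semistable curves over $\Q$. It also implies that the theorem of Baker and Silverman holds for these curves with an absolute constant. Proofs of Vojta's Conjecture for points of bounded degree, which contains $abc$, have just been announced (see the account in \cite{Vojta}). We make no use of them, and our three theorems are unconditional.

The proof has three stages. The first one is the Fourier averaging method of Hindry and Silverman \cite{HS88}, in the form given by Baker and Petsche \cite{BP}. It shows that a large set of points of small height has to spread out over the components of the multiplicative fibres. This is enough when the bad primes have ramification index at most $[L:\Q]^{1/3}$, because there are then few components.

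The second stage deals with the primes of larger ramification index. An averaging argument provides one element $\tau\in\Gal(L/\Q)$ which lies in the inertia groups of a proportion $\gg[L:\Q]^{-2/3}$ of the bad places. At all these places at once, the points of the form $\tau Q-Q$ reduce to the identity component. Applying $\tau-1$ for an inertia element $\tau$ is a device going back to Amoroso and Dvornicich \cite{ADv} and to Baker \cite{Baker} in the abelian case.

The last stage supplies the large sets of points needed in the first two. As in \cite{GM}, we use combinations of the conjugates of $P$. We need an arbitrary fixed power of $[L:\Q]$ of them, we can only afford to lose a constant factor in the height, and many must remain distinct after applying $\tau-1$. We obtain this from the weak polynomial Freiman--Ruzsa Theorem of Gowers, Green, Manners and Tao \cite{GGMT}, together with an entropy inequality of Brascamp--Lieb type.

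We end this introduction by discussing how far our bounds are from the truth. A point of $E\in\F$ with rational abscissa is a rational point on a quadratic twist, so by Mazur's torsion theorem only boundedly many such points are torsion. There is therefore a non-torsion point $P_0$ of degree at most $2$ whose abscissa is a bounded integer, and it satisfies $\hh(P_0)\ll\log H(E)$. It follows that $\mu_{\Gal}(E)$ and $\mu_{\ab}(E)$ are always $O(\log H(E))$. Moreover, a solution of $nP=P_0$ has height $\hh(P_0)/n^2$ and is defined over a Galois extension of degree at most $2n^6$. Hence the exponent $2/3$ cannot be replaced by any number less than $1/3$. This suggests the following question.

\begin{question}
Does Theorem~\ref{Main} remain true with any exponent larger than $1/3$ in place of $2/3$? Does it remain true with $\mu_{\ab}$ in place of $\mu_{\Gal}$?
\end{question}

\section{Preliminaries}

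\subsection{Restricting to curves with many nodal primes}

We have $\#\F(X)\asymp X^{5/6}$ by \cite[Lemma 4.3]{Brumer}. For $E\in\F$ we put $\Delta(E)=-16(4A^3+27B^2)$, and we let $\Delta_1(E)$ be the product of the primes which divide $\Delta(E)$ exactly once. We define
\begin{equation*}
\F^*(X)=\{E\in\F(X):\Delta_1(E)\geq X^{1/2}\}.
\end{equation*}

\begin{lemma}
\label{Subfamily}
We have $\#\F^*(X)\sim\#\F(X)$. If $X\geq1728$ and $E\in\F^*(X)$, then $n_p=1$ for all $p\mid\Delta_1(E)$, and we have $h(E)\geq\frac12\log X$ and $\sigma(E)\leq4$.
\end{lemma}

\begin{proof}
Let $\ell^2$ be the largest square dividing $\Delta(E)$. By \cite[Lemma 1]{LB}, applied with parameter $1/10$, all but $O(X^{3/4})$ curves in $\F(X)$ satisfy $|\Delta(E)|>X^{9/10}$ and $\ell\leq4X^{1/10}$. Since $|\Delta(E)|\leq\Delta_1(E)\ell^3$, these curves have $\Delta_1(E)\geq X^{3/5}/64$. This gives the first assertion.

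A prime dividing both $6A$ and $\Delta(E)$ divides $\Delta(E)$ at least twice. The formula $j(E)=1728\cdot4A^3/(4A^3+27B^2)$ thus shows that $n_p=1$ for $p\mid\Delta_1(E)$. It also shows that $h(E)\leq\log(1728X)\leq2\log X$. Since $h(E)\geq\log N(E)\geq\frac12\log X$, the lemma follows.
\end{proof}

\begin{lemma}
\label{Smooth}
Let $u>0$ and let $X$ be large in terms of $u$. The number of $E\in\F^*(X)$ such that no prime factor of $\Delta_1(E)$ exceeds $X^{1/u}$ is $O(e^{-u/12}X^{5/6})$, with an absolute implied constant.
\end{lemma}

\begin{proof}
We may assume that $u\geq12$. We set $y=X^{1/u}$ and $k=\lfloor u/12\rfloor$. The congruence $4A^3+27B^2\equiv0$ has exactly $p$ solutions modulo each prime $p$. Hence a squarefree integer $d\leq X^{1/3}$ divides $\Delta_1(E)$ for $O(X^{5/6}/d)$ curves in $\F(X)$. As $y^k\leq X^{1/3}$, we get
\begin{equation*}
\sum_{E\in\F(X)}\Bigg(\sum_{\substack{p\leq y\\ p\mid\Delta_1(E)}}\log p\Bigg)^k
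\ll X^{5/6}\sum_{p_1,\dots,p_k\leq y}\frac{\log p_1\cdots\log p_k}{\operatorname{lcm}(p_1,\dots,p_k)}.
\end{equation*}
We sort the tuples according to which of the $p_i$ coincide. There are at most $k^k$ patterns, and each one contributes at most $(2\log y)^k$ to the last sum, because $\sum_{p\leq y}(\log p)/p\leq2\log y$. Every curve counted in the lemma contributes at least $(\frac12\log X)^k$ to the left-hand side. The number of these curves is therefore $\ll(4k/u)^kX^{5/6}\leq3^{-k}X^{5/6}$, as required.
\end{proof}

\subsection{On the sumsets of an orbit}

We call a finite group \emph{inertial} if it has a normal subgroup of prime power order, possibly trivial, with cyclic quotient. Inertia groups of Galois number fields are inertial, and so are all subgroups and quotients of an inertial group.

An inertial subgroup of $\GL_r(\Q)$ has order at most $12^r$. Indeed, by Minkowski's bound, a $p$-subgroup has order at most $p^{rp/(p-1)^2}\leq4^r$. Moreover, the order of any element is the least common multiple of integers $d_i$ with $\sum\varphi(d_i)\leq r$. Since $d\leq3^{\varphi(d)}$, the cyclic quotient has order at most $3^r$.

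Let $V$ be a finite dimensional $\Q$-vector space and let $\A\subset V$ be finite and non-empty. For a subspace $U$ of the dual space $V^*$, we let $f_\A(U)$ be the Shannon entropy of the image in $V/U^\perp$ of a uniformly distributed element of $\A$. The function $f_\A$ is non-decreasing, takes finitely many values, and satisfies $f_\A(0)=0$ and $f_\A(V^*)=\log\#\A$. The submodularity of entropy gives
\begin{equation}
\label{Submodular}
f_\A(U+U')+f_\A(U\cap U')\leq f_\A(U)+f_\A(U').
\end{equation}
If $\A$ is stable under a group acting linearly on $V$, then $f_\A$ is invariant under this group. We write $\A^{(k)}=\A+\dots+\A$ for the $k$-fold sumset.

\begin{lemma}
\label{Growth}
For every $a\geq1$ there is an integer $k$, depending only on $a$, such that $\#\Omega^{(k)}\geq(\#\Omega)^a$ whenever $\Omega$ is an orbit of an inertial group $I$ acting linearly on a finite dimensional $\Q$-vector space $V$.
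\end{lemma}

\begin{proof}
Let $\A=\Omega^{(i)}$ for some $i\geq1$, and put $K=\#(\A+\A)/\#\A$. It suffices to prove that $K\geq(\#\Omega)^\varepsilon$ for an absolute constant $\varepsilon>0$, since we can then take $k=2^{\lceil a/\varepsilon\rceil}$.

The set $\A$ lies in a lattice. By \cite[Theorem 1.3]{GGMT}, there are an absolute constant $C$ and a subset $\A'\subset\A$ with $\#\A'\geq K^{-C}\#\A$ which is contained in a coset of a subspace $W_0$ of dimension at most $C\log K$. Since $\A$ contains a translate of $\Omega$, we have
\begin{equation*}
\#(\Omega+\A')\leq\#(\A+\A)\leq K^{C+1}\#\A'.
\end{equation*}
Translates of $\A'$ by vectors which are distinct modulo $W_0$ are disjoint, so $\Omega$ meets at most $K^{C+1}$ cosets of $W_0$. The function $F(U)=f_\Omega(U)+\operatorname{codim}U$ therefore satisfies
\begin{equation*}
F(W_0^\perp)\leq(2C+1)\log K.
\end{equation*}

The inequality \eqref{Submodular} also holds for $F$, so the sum of two subspaces minimizing $F$ minimizes $F$. Hence there is a largest minimizing subspace $U$, and it is stable under $I$. We put $W=U^\perp$, we choose $x\in\Omega$, and we let $I_0\subset I$ be the stabilizer of $x+W$. As $W$ is $I$-stable, the uniform distribution on $\Omega$ projects to the uniform distribution on an orbit in $V/W$. Thus $f_\Omega(U)=\log[I:I_0]$.

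The group $I_0$ fixes the barycentre of $I_0x$, which lies in $x+W$. It follows that $\#(I_0x)$ is at most the order of the image of $I_0$ in $\GL(W)$, and so at most $12^{\dim W}$. We conclude that
\begin{equation*}
\log\#\Omega\leq\log[I:I_0]+\log\#(I_0x)\leq3F(U)\leq(6C+3)\log K,
\end{equation*}
and we may take $\varepsilon=1/(6C+3)$.
\end{proof}

We next show that these sumsets remain large after applying $\tau-1$. The entropy inequality in the proof is a case of the discrete Brascamp--Lieb inequality of Christ, Demmel, Knight, Scanlon and Yelick \cite{CDKSY}. We derive it directly from a filtration of Harder--Narasimhan type.

\begin{lemma}
\label{Image}
For every $a\geq1$ there is an integer $k(a)$ such that, for $I$ and $\Omega$ as in Lemma~\ref{Growth}, at least one third of the elements $\tau\in I$ satisfy
\begin{equation*}
\#\big((\tau-1)\Omega^{(k(a))}\big)\geq(\#\Omega)^a.
\end{equation*}
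\end{lemma}

\begin{proof}
We may assume that $\#\Omega\geq2$. By Lemma~\ref{Growth}, we can choose $k(a)$ so that $\A=\Omega^{(k(a))}$ has at least $(\#\Omega)^{4a}$ elements. We write $f=f_\A$ and we let $U_*\subset V^*$ be the $I$-stable complement of the space of invariant linear forms. Invariant forms are constant on $\A$, so $f(U_*)=\log\#\A$.

We construct $I$-stable subspaces $0=U_0\subsetneq\dots\subsetneq U_n=U_*$ inductively. Given $U_{i-1}\neq U_*$, we let $\lambda_i\geq0$ be the largest real number such that
\begin{equation}
\label{Slope}
f(U)-f(U_{i-1})\geq\lambda_i\dim(U/U_{i-1})
\end{equation}
for all $U_{i-1}\subset U\subset U_*$. Equality holds for some $U\neq U_{i-1}$, and by \eqref{Submodular} the subspaces giving equality are closed under sums. We let $U_i$ be the largest one, which is $I$-stable. With $d_i=\dim(U_i/U_{i-1})$, we have $\sum_i\lambda_id_i=\log\#\A$.

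Let $\tau\in I$, let $\tau^*$ be its transpose and put $U=(\tau^*-1)U_*$. We denote by $\rho_i(\tau)$ the rank of $\tau^*-1$ on $U_i/U_{i-1}$. Since $U\cap U_i$ contains $(\tau^*-1)U_i$, the inequalities \eqref{Submodular} and \eqref{Slope} yield
\begin{equation*}
f(U\cap U_i)-f(U\cap U_{i-1})\geq f\big((U\cap U_i)+U_{i-1}\big)-f(U_{i-1})\geq\lambda_i\rho_i(\tau).
\end{equation*}
The forms in $U$ factor through $\tau-1$. Summing over $i$, we thus get
\begin{equation*}
\log\#\big((\tau-1)\A\big)\geq f(U)\geq\sum_i\lambda_i\rho_i(\tau).
\end{equation*}

The eigenvalues of $\tau^*$ are roots of unity, so its trace on $U_i/U_{i-1}$ is at least $d_i-2\rho_i(\tau)$. This trace has mean zero over $I$, because $U_i/U_{i-1}$ has no non-zero invariant vector. Hence $\rho_i$ has mean at least $d_i/2$, and $\log\#((\tau-1)\A)$ has mean at least $\frac12\log\#\A$. As this quantity never exceeds $\log\#\A$, it is at least $\frac14\log\#\A$ for at least one third of the $\tau\in I$.
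\end{proof}

\subsection{On the distribution of points on the multiplicative fibres}
\label{Setting}

The following notation is in force until the end of the proof of Theorem~\ref{Individual}, and implied constants may depend on $s$. We let $E$ be an elliptic curve over $\Q$ with $j(E)\notin\Z$ and $\sigma(E)\leq s$. We assume that $E$ has split multiplicative reduction at every prime dividing $N(E)$. We write $h=h(E)\geq\log2$, and we let $S$ be the set of primes with $1\leq n_p\leq2s$. Since $\sum_pn_p\log p\leq h\leq s\log N(E)$, the primes with $n_p>2s$ contribute at most one half of $\log N(E)$. Therefore
\begin{equation}
\label{Weight}
\frac{h}{2s}\leq\sum_{p\in S}\log p\leq h.
\end{equation}

We let $L$ be a finite Galois extension of $\Q$ with group $G$, and we let $G'$ be the commutator subgroup of $G$. We put
\begin{equation*}
D=\#G=[L:\Q]\quad\text{and}\quad D'=\#G'=[L:L\cap\Q^{\ab}].
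\end{equation*}
For each $p\in S$ we choose a place $v$ of $L$ above $p$. We denote its inertia group by $I_p$ and we put $e_p=\#I_p$. Tate's uniformization \cite[Chapter V]{Advanced} is a Galois equivariant isomorphism $E(L_v)\simeq L_v^\times/q^\Z$, where $q\in\Q_p$ has valuation $n_p$. The map $z\mapsto\log|z|_v/\log|q|_v$ induces a homomorphism $r_p:E(L)\to\Q/\Z$. For $Q\in E(L)$ and $\tau\in I_p$, we have
\begin{equation}
\label{Tate1}
r_p((\tau-1)Q)=0.
\end{equation}
Moreover, the ramification index of $\Q_p(Q)$ over $\Q_p$ is the size of the orbit $I_pQ$, so
\begin{equation}
\label{Tate2}
n_p\,\#(I_pQ)\,r_p(Q)=0.
\end{equation}
Finally, we define the weight of a set $\PP\subset S\times G$ by
\begin{equation*}
w(\PP)=\frac1D\sum_{(p,g)\in\PP}\log p.
\end{equation*}

\begin{lemma}
\label{Energy}
There is a constant $C_0$, depending only on $s$, with the following property. Let $\beta,Y\geq1$, let $\PP\subset S\times G$ and let $Z\subset E(L)$ be finite. Assume that
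\begin{equation*}
w(\PP)\geq\frac{\beta^2h}{Y}\quad\text{and}\quad\#Z\geq C_0Y\log2Y.
\end{equation*}
Assume also that for each $(p,g)\in\PP$ there is an integer $1\leq b\leq\beta$ such that $n_pb\,r_p(g(Q-Q'))=0$ for all $Q,Q'\in Z$. Then
\begin{equation*}
\max_{Q\in Z}\hh(Q)\gg\frac hY.
\end{equation*}
\end{lemma}

\begin{proof}
Let $M=\#Z$. The Height-Discrepancy Inequality of Baker and Petsche \cite[Section 1]{BP} states that
\begin{equation}
\label{BP}
\mathcal{D}(Z)\leq\frac4M\sum_{Q\in Z}\hh(Q)+\frac1M\left(\frac{\log M}2+\frac h{12}+\frac{16}5\right),
\end{equation}
where the global discrepancy $\mathcal{D}(Z)$ is a sum of non-negative local terms. Keeping only the retraction discrepancies \cite[Section 3.4]{BP} at the places above $S$, we have
\begin{equation*}
\mathcal{D}(Z)\geq\frac1D\sum_{p\in S}\sum_{g\in G}n_p\log p\sum_{k\in\Z\smallsetminus\{0\}}\frac1{(2\pi k)^2}\Bigg|\frac1M\sum_{Q\in Z}e^{2\pi ikr_p(gQ)}\Bigg|^2.
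\end{equation*}
For $(p,g)\in\PP$, the absolute value equals $1$ whenever $n_pb$ divides $k$. The sum over $k$ is then at least $1/(12n_p^2b^2)$. It follows that
\begin{equation*}
\mathcal{D}(Z)\geq\frac{w(\PP)}{24s\beta^2}\geq\frac h{24sY}.
\end{equation*}
The last term in \eqref{BP} is $O(hM^{-1}\log2M)$, so it is at most $h/(48sY)$ if $C_0$ is large enough. The lemma follows.
\end{proof}

\subsection{On the size of the torsion subgroup}

Let $T$ be the torsion subgroup of $E(L)$ and let $m$ be its exponent.

\begin{lemma}
\label{Torsion}
We have $\#T\gg m^2$, $D'\gg m^3$ and $D\gg m^{7/2}$.
\end{lemma}

\begin{proof}
We write $T\simeq\Z/m_1\Z\times\Z/m\Z$ with $m_1\mid m$. The group $m_1T$ is cyclic of order $m/m_1$ and is stable under $\Gal(\overline{\Q}/\Q)$. By the theorems of Mazur \cite{Mazur} and Kenku \cite{Kenku}, cyclic isogenies over $\Q$ have degree at most $163$. Hence $m_1\geq m/163$, which gives the first bound.

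Let $\ell>\max\{163,2s\}$ be a prime. The Galois action on $E[\ell]$ is irreducible by the same theorems. Its image contains an element of order $\ell$ by \cite[Chapter V, Proposition 6.1]{Advanced}, since $\ell\nmid n_p$ for $p\in S$. By \cite[Proposition 15]{Serre} and the surjectivity of the determinant, this image is $\GL_2(\mathbb{F}_\ell)$.

Zywina \cite[Theorem 1.3]{Zywina} proved that, among the curves over $\Q$ whose mod $\ell$ representations are surjective for all $\ell$ beyond a given bound, the index of the adelic Galois image in $\GL_2(\widehat{\Z})$ is bounded outside a finite set of $j$-invariants. This index depends only on $j(E)$ \cite[Corollary 2.3]{Zywina}. It is finite by Serre's Theorem \cite{Serre}, as $j(E)\notin\Z$ rules out complex multiplication. It is therefore bounded in terms of $s$. By \cite[Proposition 2.1]{Zywina}, it equals the index in $\SL_2(\widehat{\Z})$ of the commutator subgroup of the image.

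Since $E[m_1]\subset E(L)$, we deduce that $D'\gg\#\SL_2(\Z/m_1\Z)\gg m^3$. Finally, $L$ contains the $m_1$-th roots of unity, so $D/D'\geq\varphi(m_1)\gg m^{1/2}$.
\end{proof}

\subsection{On the inertia orbits of a non-torsion point}

We now fix a non-torsion point $P\in E(L)$ and we let $\overline{P}$ be its image in $E(L)\otimes\Q$. For $p\in S$, we define
\begin{equation*}
o_p=\max_{g\in G}\#(I_p\,g\overline{P}).
\end{equation*}
If these orbits are small, the multiples of $P$ and their translates by torsion points already give a strong bound.

\begin{lemma}
\label{Small}
Let $R\geq1$ and $S_1\subset S$. Assume that $\sum_{p\in S_1}\log p\geq h/R$ and that $o_p\leq R$ for all $p\in S_1$. Then
\begin{equation*}
\hh(P)\gg\frac{h}{R^{11}\min\{D^{3/5},(D')^{3/4}\}}.
\end{equation*}
\end{lemma}

\begin{proof}
We put $Y=m^2R^3$ and $Z=\{kP+Q:1\leq k\leq K,\ Q\in T\}$. Since $\#Z=K\#T\gg Km^2$, we can choose $K\ll R^4\log2m$ so that $\#Z\geq C_0Y\log2Y$.

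Let $(p,g)\in S_1\times G$. An element of $I_p$ which fixes $g\overline{P}$ also fixes the point $mgP$. The $I_p$-orbit of $mgP$ thus has size $o\leq R$, and \eqref{Tate2} gives $n_pmo\,r_p(gP)=0$. As $m$ kills $T$, the integer $n_pmo$ kills $r_p(gZ)$. Lemma~\ref{Energy} therefore applies with $\PP=S_1\times G$ and $\beta=mR$. It gives $K^2\hh(P)\gg h/Y$, whence
\begin{equation*}
\hh(P)\gg\frac h{R^{11}m^2(\log2m)^2}.
\end{equation*}
By Lemma~\ref{Torsion} we have $m^2\ll\min\{D^{4/7},(D')^{2/3}\}$, and the result follows.
\end{proof}

If some orbit is large, we get many points of small height instead.

\begin{lemma}
\label{Large}
Let $a\geq1$ and $p\in S$. There are finite sets $Z_p\subset E(L)$ and $J_p\subset I_p$ such that $\hh(Q)\leq k(a)^2\hh(P)$ for all $Q\in Z_p$, such that $\#J_p\geq e_p/3$, and such that for all $\tau\in J_p$ we have
\begin{equation*}
\#Z_p\geq\#\big((\tau-1)Z_p\big)\geq o_p^a.
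\end{equation*}
\end{lemma}

\begin{proof}
We choose $g\in G$ such that $\Omega=I_p\,g\overline{P}$ has $o_p$ elements, and we let $Z_p$ be the set of sums of $k(a)$ points of $I_p\,gP$. The height bound follows from the triangle inequality for $\hh^{1/2}$. The image of $Z_p$ in $E(L)\otimes\Q$ is $\Omega^{(k(a))}$, so the remaining assertions follow from Lemma~\ref{Image}.
\end{proof}

\section{Proofs of Theorems \ref{Main}, \ref{Abelian} and \ref{Individual}}

\subsection{Proof of Theorem \ref{Individual}}

Let $L$ be a finite Galois extension of $\Q$ and let $P\in E(L)$ be non-torsion. At each $p\mid N(E)$, the curve $E$ is a quadratic twist of a Tate curve \cite[Chapter V, Section 5]{Advanced}. By weak approximation, there is $d\in\Q^\times$ such that the twist of $E$ by $d$ has split multiplicative reduction at all these primes. We replace $E$ by this twist and $L$ by $L(\sqrt d)$. This at most doubles $[L:\Q]$, and it changes none of $j(E)$, $\hh(P)$ and $[L:L\cap\Q^{\ab}]$. We are thus in the setting of Subsection~\ref{Setting}, and we have to prove the two bounds
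\begin{equation}
\label{Goal1}
\hh(P)\gg\frac h{D^{2/3}},
\end{equation}
and
\begin{equation}
\label{Goal2}
\hh(P)\gg\frac{\log\varpi}{D'}.
\end{equation}
The additional claim that $\log\varpi\gg\log(2+h)$ is immediate, because \eqref{Weight} and Chebyshev's estimate give $h\ll\varpi$.

We set $\delta=1/200$. We shall repeatedly use the following remark: if $t\geq1$ and $o_p>t^\delta$, then $o_p\geq2$, so that
\begin{equation}
\label{Power}
o_p^a\geq2^{a/2}t^{\delta a/2}.
\end{equation}
Lemma~\ref{Large} will always be applied with $a$ depending only on $s$. All points of the sets $gZ_p$ and $(\tau-1)gZ_p$, for $g,\tau\in G$, then have height $O(\hh(P))$.

\medskip

We first prove \eqref{Goal1}. We partition $S$ into the three sets
\begin{align*}
S_1&=\{p\in S:o_p\leq D^\delta\},\\
S_2&=\{p\in S:o_p>D^\delta,\ e_p\leq D^{1/3}\},\\
S_3&=\{p\in S:o_p>D^\delta,\ e_p>D^{1/3}\}.
\end{align*}
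By \eqref{Weight}, there is $i\in\{1,2,3\}$ such that $\sum_{p\in S_i}\log p\geq h/(6s)$. If $i=1$, then Lemma~\ref{Small} with $R=6sD^\delta$ gives \eqref{Goal1}, because $3/5+11\delta<2/3$.

In the other two cases we put $Y=18sD^{2/3}$. By \eqref{Power} with $t=D$, we can choose $a$, depending only on $s$, so that $o_p^a\geq C_0Y\log2Y$ for all $p\in S_2\cup S_3$. We let $Z_p$ and $J_p$ be the sets given by Lemma~\ref{Large}.

Suppose that $i=2$. For $p\in S_2$, the relation \eqref{Tate2} shows that $n_pe_p$ kills $r_p(E(L))$. We obtain \eqref{Goal1} by applying Lemma~\ref{Energy} with $\PP=S_2\times G$, with $\beta=D^{1/3}$, and with $Z=Z_{p_0}$ for any $p_0\in S_2$.

Suppose that $i=3$. For $\tau\in G$, we define
\begin{equation*}
\PP_\tau=\{(p,g)\in S_3\times G:g\tau g^{-1}\in J_p\}.
\end{equation*}
Each pair $(p,g)\in S_3\times G$ belongs to $\PP_\tau$ for exactly $\#J_p$ elements $\tau$. Hence
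\begin{equation*}
\sum_{\tau\in G}w(\PP_\tau)=\sum_{p\in S_3}\#J_p\log p\geq\frac{D^{1/3}h}{18s},
\end{equation*}
and there is $\tau\in G$ with $w(\PP_\tau)\geq h/Y$. We choose $(p_0,g_0)\in\PP_\tau$ and we put
\begin{equation*}
Z=(\tau-1)g_0^{-1}Z_{p_0}=g_0^{-1}(g_0\tau g_0^{-1}-1)Z_{p_0}.
\end{equation*}
Since $g_0\tau g_0^{-1}\in J_{p_0}$, we have $\#Z\geq C_0Y\log2Y$. For every $(p,g)\in\PP_\tau$, the set $gZ$ is contained in $(g\tau g^{-1}-1)E(L)$, so $r_p$ vanishes on it by \eqref{Tate1}. Lemma~\ref{Energy} with $\PP=\PP_\tau$ and $\beta=1$ completes the proof of \eqref{Goal1}.

\medskip

We now prove \eqref{Goal2}. The conjugacy class of any $\tau\in G$ is contained in $\tau G'$, so its centralizer $C(\tau)$ has index at most $D'$. For $p\in S$, we thus have
\begin{equation}
\label{Centralizer}
w\big(\{p\}\times C(\tau)\big)\geq\frac{\log p}{D'}.
\end{equation}
We distinguish two cases.

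\emph{First case: some $p\in S$ satisfies $p\nmid2D'$ and $p\geq\varpi^\delta$.} We put $Y=D'h/\log p$, so that $Y\geq D'$. It suffices to prove that $\hh(P)\gg h/Y$. If $o_\ell\leq Y^\delta$ for all $\ell\in S$, this follows from Lemma~\ref{Small} applied to the whole of $S$ with $R=2sY^\delta$, because $3/4+11\delta<1$. Otherwise, Lemma~\ref{Large} and \eqref{Power} with $t=Y$ provide $\ell\in S$ and a set $Z_\ell$ such that
\begin{equation*}
\#Z_\ell\geq(C_0Y\log2Y)^2.
\end{equation*}

We claim that $I_p$ is cyclic. Let $\Lambda$ be its wild inertia subgroup. It is a normal $p$-subgroup, and $I_p/\Lambda$ is cyclic of order prime to $p$. As $p\nmid D'$, we have $\Lambda\cap G'=1$. This implies that $\Lambda$ is central in $I_p$. It also implies that $\Lambda$ embeds in the inertia group at $p$ of $L\cap\Q^{\ab}$, which is cyclic by the Kronecker--Weber Theorem since $p$ is odd. So $I_p$ is the direct product of two cyclic groups of coprime orders, which proves the claim.

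Let $\tau$ be a generator of $I_p$. Either the image or one of the fibres of the map $\tau-1$ on $Z_\ell$ has at least $C_0Y\log2Y$ elements, and we call this set $Z$. Let $g\in C(\tau)$ and $Q,Q'\in Z$. If $Z$ is the image, then $g(Q-Q')$ lies in $(\tau-1)E(L)$. If $Z$ is a fibre, then $g(Q-Q')$ is fixed by $I_p$. By \eqref{Tate1} and \eqref{Tate2}, we have $n_pr_p(g(Q-Q'))=0$ in either situation. In view of \eqref{Centralizer}, Lemma~\ref{Energy} with $\PP=\{p\}\times C(\tau)$ and $\beta=1$ gives $\hh(P)\gg h/Y$.

\emph{Second case: every $p\in S$ divides $2D'$ or is less than $\varpi^\delta$.} Then $\varpi$ divides $2D'$. By \eqref{Weight} and Chebyshev's estimate, we get
\begin{equation*}
h\ll\log2D'+\varpi^\delta\ll(D')^\delta.
\end{equation*}
If $o_\varpi\leq(D')^\delta$, then Lemma~\ref{Small} applies to the set $\{\varpi\}$ with some $R\ll(D')^\delta$. It gives $\hh(P)\gg h/D'$, which implies \eqref{Goal2}.

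Otherwise, we put $Y=D'h/\log\varpi$, so that $1\leq Y\ll(D')^2$. Lemma~\ref{Large} and \eqref{Power} with $t=D'$ provide $\tau\in I_\varpi$ such that $Z=(\tau-1)Z_\varpi$ has at least $C_0Y\log2Y$ elements. By \eqref{Tate1}, the map $r_\varpi$ vanishes on $gZ$ for all $g\in C(\tau)$. Using \eqref{Centralizer} and Lemma~\ref{Energy} with $\PP=\{\varpi\}\times C(\tau)$ and $\beta=1$, we obtain \eqref{Goal2} once more. This proves Theorem~\ref{Individual}. \qed

\subsection{Proofs of Theorems \ref{Main} and \ref{Abelian}}

By Lemma~\ref{Subfamily}, it is enough to consider the curves $E\in\F^*(X)$ with $X\geq1728$, and Theorem~\ref{Individual} applies to them with $s=4$. Its first inequality gives
\begin{equation*}
\mu_{\Gal}(E)\geq c(4)h(E)\geq\frac{c(4)}2\log X\geq\frac{c(4)}2\log H(E),
\end{equation*}
which proves Theorem~\ref{Main}.

Its second inequality gives $\mu_{\ab}(E)\geq c(4)\log p$ for every $p\mid\Delta_1(E)$, since these primes have $n_p=1$. Hence, if $\mu_{\ab}(E)\leq u^{-1}\log H(E)$, no prime factor of $\Delta_1(E)$ exceeds $X^{1/(c(4)u)}$. By Lemma~\ref{Smooth}, for large $X$ the number of such curves is $O(e^{-c(4)u/12}X^{5/6})$. This proves Theorem~\ref{Abelian} with $\kappa=c(4)/12$. \qed

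\end{document}
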